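\documentclass[12pt]{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\f}{\mathfrak{f}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\Sh}{\operatorname{Sh}^{w}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Cone}{Cone}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}[equation]{Theorem}
\newtheorem*{thm*}{Theorem}
\newtheorem{cor}[equation]{Corollary}
\newtheorem{lem}[equation]{Lemma}
\newtheorem{prop}[equation]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[equation]{Definition}

\begin{document}

\title{Contact Fukaya categories of 1-jet spaces\\ via sheaf quantization}
\author{Claude}
\date{Autonomous unpublished manuscript}
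\maketitle

\begin{abstract}
\noindent H.~Liu proved that the partially wrapped contact Fukaya category of \(J^1M\) is Morita equivalent to a category of wrapped sheaves, for a vertically bounded subanalytic isotropic stop, and under an extra hypothesis when \(M\) has dimension 4 or 5. We give a simpler proof. We write down the functor, following Viterbo's quantization of Lagrangians, and check that it is a Morita equivalence by translating Legendrians vertically. Boundedness and the extra hypothesis are not needed, and the functor is fully faithful for every closed stop.
\end{abstract}

\tableofcontents

\section{Introduction}

Nadler-Zaslow \cite{NZ} and Ganatra-Pardon-Shende \cite{GPS3} showed that Lagrangian Floer theory in a cotangent bundle can be described by sheaves on the base. Shende-Treumann-Zaslow \cite{STZ} proposed a Legendrian counterpart, in which augmentations of the Chekanov-Eliashberg algebra correspond to sheaves. This was established for links in \(\R^3\) in \cite{NRSSZ}, and Rutherford-Sullivan \cite{RS} built sheaves from augmentations of Legendrian surfaces.

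Recently, Liu \cite{Liu} attached two categories to a closed subset \(\f\subset J^1M\), called the stop. The \emph{partially wrapped contact Fukaya category} \(\cV(J^1M,\f)\) consists of compact Legendrians in \(J^1M\setminus\f\) with representations of their Chekanov-Eliashberg algebras (\emph{\(R\)-branes}). The category \(\Sh(J^1M,\f)\), based on Kuo's wrapped sheaves \cite{Kuo}, consists of sheaves on \(M\times\R\) microsupported on compact Legendrians in \(J^1M\setminus\f\) (\emph{\(S\)-branes}). The main theorem of \cite{Liu} says that they are Morita equivalent if \(\f\) is subanalytic, isotropic and vertically bounded. When \(\dim M\) is 4 or 5, it also assumes that certain topological balls are smoothly standard. Isotropic sets have dimension at most \(\dim M\), so that theorem is contained in the following one.

\begin{thm*}
(Theorem \ref{main}) Let \(M\) be a real analytic manifold. For every closed \(\f\subset J^1M\), there is a fully faithful functor \(\cV(J^1M,\f)\to\Sh(J^1M,\f)\). It is a Morita equivalence if \(\f\) is subanalytic of dimension at most \(\dim M\).
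\end{thm*}

The functor exists before any stop is chosen:

\begin{thm*}
(Propositions \ref{sheaf} and \ref{ff}) A generic \(R\)-brane \(\Lambda\) functorially determines an \(S\)-brane \(F_\Lambda\) on the same Legendrian. For a generic pair, the map from the bilinearized contact complex \(LCC(\Lambda,\Lambda')\) to \(\Hom(F_\Lambda,F_{\Lambda'})\) is a quasi-isomorphism.
\end{thm*}

The proof has three steps. First, we define \(F_\Lambda\) so that its sections below the graph of a function \(g\) are computed by the Reeb chords from the 1-jet of \(g\) to \(\Lambda\). Second, we raise \(\Lambda'\) vertically from far below \(\Lambda\). Both morphism spaces start at zero, they jump at the same moments, and one small holomorphic triangle matches the jumps. Third, we raise an arbitrary sheaf through the stop. Modulo unknots and graphs, the resulting continuation map is both invertible and zero, which gives generation.

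The only earlier proof we know, that of \cite{Liu}, computes both categories by generators and relations. It refines the stop using a Whitney triangulation, constructs cofinal wrappings of the generators, and finds their morphisms and products on each side. It also relies on a Floer-theoretic wrapping exact triangle, on stop removal, and on generation theorems for the wrapped Fukaya category of \(T^*M\) \cite{Abouzaid,CDGG}. None of these is used here. From \cite{Liu} we take only the construction of the two categories, recalled in Section \ref{prelim}.

The idea of building a sheaf from Floer complexes with graphs is due to Viterbo \cite{Viterbo}, who treated embedded exact Lagrangians; see also Kasturirangan-Oh \cite{KO}, and Guillermou \cite{Gui} for a construction without Floer theory. Guillermou-Viterbo-Zhang \cite{GVZ} made Viterbo's construction into a functor using modules over the poset of functions. Section \ref{quantization} adapts their approach to Legendrians with representations. The size of the jump on the sheaf side is known \cite{Ike,KL}, and the constant triangle is a standard device (see for example \cite{FSS}). Generation by pushing an object away is modelled on \cite{GPS2,CDGG}, and the use of unknots and graphs as generators comes from \cite{Liu}.

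Section \ref{prelim} lists the definitions and standard facts we need. Section \ref{quantization} constructs the functor, and Section \ref{comparison} proves that it is a Morita equivalence. Appendix \ref{noncompact} sets up Floer theory with graphs when \(M\) is noncompact.

\section{Preliminaries}\label{prelim}

Up to Morita equivalence both categories split over the components of \(M\), so we take \(M\) connected, of dimension \(n\). Coefficients lie in a field \(\F\). We use the projections
\[
\Pi:J^1M\to T^*M,\qquad p:J^1M\to M,\qquad \pi:M\times\R\to M,
\]
and write \(T_t\) for translation by \(t\) in the vertical coordinate \(z\). For a smooth function \(f\), let \(\Gamma_f\subset J^1M\) be its 1-jet graph, and let \(U_f=\{z<f(x)\}\subset M\times\R\).

Call a point of a compact Legendrian \emph{plain} if, near its image, the front consists of a single sheet, which is the graph of a smooth function. In a generic Legendrian the plain points are open and dense. Call a commutative square of complexes \emph{exact} if its total complex is acyclic.

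\subsection{The contact Fukaya category}

An \(R\)-brane is a compact Legendrian with a Maslov potential, a relative pin structure, and a finite dimensional representation of its Chekanov-Eliashberg algebra. In particular, each component carries a vector space \(V\), with an action of its fundamental group. We use an almost complex structure \(J\) lifted from \(T^*M\), so that disks can be counted in \(T^*M\) \cite{EES,DR}.

\medskip\noindent\textbf{(R1) Operations.} For generic branes, let
\[
CF(\Lambda,\Lambda')=\bigoplus_{b\in\Pi(\Lambda)\cap\Pi(\Lambda')}\Hom(V,V')\,b.
\]
The \emph{action} of \(b\) is the height of \(\Lambda'\) minus the height of \(\Lambda\) over \(b\). Its degree is the Morse index of the difference of the two sheets, plus the difference of their Maslov potentials. The \(A_\infty\)-operations count rigid holomorphic polygons. These may have extra corners at Reeb chords of a single brane, and are weighted by the representations. By Stokes' theorem, the action of the output is the sum of the actions of the inputs, the area, and the lengths of the extra chords. The morphism complex is the positive action part, \(LCC=CF^{>0}\). Vertical translation only shifts actions, so
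\[
LCC(\Lambda,T_t\Lambda')=CF^{>-t}(\Lambda,\Lambda').
\]

\noindent\textbf{(R2) Continuation elements.} A positive isotopy of branes \(\Lambda_t\) has a continuation element \(c\in H^0LCC(\Lambda_0,\Lambda_1)\). It is invariant under deformation of the isotopy and multiplicative under concatenation. If the isotopy misses a brane \(K\), then multiplication by \(c\) is a quasi-isomorphism on \(LCC(K,-)\) and on \(LCC(-,K)\).

\medskip
The last assertion is the unit property of \(c\). For a small Morse pushoff, \(c\) is the sum of the minima up to sign, and multiplication by \(c\) matches each chord with its parallel copy; see \cite{EESa} and \cite[Corollary 2.12]{Liu25}. The general case follows by subdividing the isotopy and using invariance of the Chekanov-Eliashberg algebra \cite{EES}.

To define \(\cV\), one picks Legendrians representing all isotopy classes of branes in \(J^1M\setminus\f\), and a cofinal positive wrapping \(\Lambda^{(0)}\rightsquigarrow\Lambda^{(1)}\rightsquigarrow\cdots\) of each. These Legendrians, with all their representations and ordered by superscript, form a directed \(A_\infty\)-category \(\cO\) with morphisms \(LCC\). Then \(\cV(J^1M,\f)=\cO[C^{-1}]\), where \(C\) is the set of continuation elements of the wrappings.

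We use the freedom to choose \(J\) and \(\cO\) that is implicit in this notation. As in the definition of \(\cO\), countably many genericity conditions may be imposed at once. We require that the intersection points of two comparable members of \(\cO\) have distinct actions and come from plain points. If \(M\) is closed, we include a graph in \(\cO\).

\subsection{The sheaf category}

All sheaf operations are derived, and \(F(X)\) denotes the sections of \(F|_X\). Let \(\tau\) be dual to \(z\), and identify \(J^1M\) with \(\{\tau>0\}\subset S^*(M\times\R)\), so that \(\F_{U_f}\) is microsupported on \(\Gamma_f\).

An \(S\)-brane on a compact Legendrian \(\Lambda\) is a sheaf microsupported in \(\Lambda\) which vanishes for \(z\gg0\) and has perfect stalks.\footnote{We ask for perfect stalks off the front, a condition preserved by isotopies. After a small isotopy making \(\Lambda\) analytic, all stalks are then perfect, so this reading does not change \(\Sh\).} Below the front it equals \(\pi^*L\), with \(L\) locally constant. If \(M\) is noncompact, then \(L=0\) and the support is compact. The \(S\)-branes on \(\Gamma_f\) are the sheaves \(\pi^*L\otimes\F_{U_f}\). Those on a standard unknot with sheets \(f_-\le f_+\) are the finite sums of shifts of \(\F_{\{f_-\le z<f_+\}}\).

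\medskip\noindent\textbf{(S1) Isotopies} (\cite{GKS}, \cite[Section 3]{Kuo}, \cite[Section 2]{Zhou}). A Legendrian isotopy \(\Lambda_t\) transports an \(S\)-brane \(F_0\) to \(S\)-branes \(F_t\). A nonnegative isotopy gives natural continuation maps \(F_s\to F_t\), compatible with deformation and concatenation. Let \(H\) be an \(S\)-brane or a sheaf \(\F_{U_f}\). If every \(\Lambda_t\) misses the Legendrian of \(H\), then \(F_0\to F_1\) induces isomorphisms on \(\Hom(H,-)\) and \(\Hom(-,H)\). For \(\Hom(-,H)\) it suffices to assume this for \(t<1\), since \(F_1=\operatorname{colim}_{t<1}F_t\).

\medskip\noindent\textbf{(S2) Microstalks} (\cite[Sections 5.4 and 7.5]{KS}). Let \(F\) be microsupported in \(\Lambda\) and vanish for \(z\gg0\). On each component of \(\Lambda\) it has a microstalk \(\mu\), a complex defined up to shift and preserved by isotopies. Near a plain point with sheet \(f\), the sheaf \(F\) is an extension of \(\mu\otimes\F_{U_f}\) by a constant sheaf. If all microstalks are perfect, then \(F\) is an \(S\)-brane, and if they vanish, then \(F=0\). If the graphs of a nondecreasing family \(f_s\) meet \(\Lambda\) just once, transversally and at a time \(0<s<1\), then the fibre of \(F(U_{f_1})\to F(U_{f_0})\) is the microstalk at the crossing.

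\medskip\noindent\textbf{(S3) Wrapping} (\cite[Section 4]{Kuo}). The category \(\Sh(J^1M,\f)\) consists of the \(S\)-branes in \(J^1M\setminus\f\), inside the Verdier quotient by the cones of continuation maps of isotopies missing \(\f\). Branes that are isotopic in \(J^1M\setminus\f\) become isomorphic. Along a cofinal wrapping of \(F\),
\[
H^*\Sh(H,F)=\varinjlim_i H^*\Hom(H,F^{(i)}).
\]

\section{The sheaf of a representation}\label{quantization}

In this section, we construct \(F_\Lambda\) and find its sections and its microsupport. The stop plays no role.

\subsection{Test functions and the functor}\label{test}

Suppose for the moment that \(M\) is closed. Choose a generic sequence \(g_1,g_2,\dots\) that is dense in \(C^\infty(M)\). Give each graph the brane structure of the zero section, with Maslov potential 0 and the trivial rank one representation. A \emph{test function} is a function \(g_i+s\) with \(s\in\R\). They form a poset \(\cT\), where
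\[
g_i+s\prec g_j+t\quad\text{if}\quad i\ge j\ \text{ and }\ g_i+s<g_j+t\text{ everywhere}.
\]
Every tail of the sequence is dense, which gives the following property.

\medskip\noindent\textbf{(D)} Let \(h\) be smooth, and suppose that finitely many test functions exceed \(h\) on a compact set \(W\). Then there is a test function \(g\) preceding all of them, with \(g>h\) on \(W\) and \(g\) arbitrarily \(C^\infty\)-close to \(h\) on \(W\).

\medskip
For \(i>j\), the complex \(CF(\Gamma_{g_i},\Gamma_{g_j})\) lives in nonnegative degrees and computes \(H^*(M)\) \cite{Floer}. Its degree 0 cocycles therefore form a line. Any continuation element between translates of these graphs spans the line, since it is nonzero by (R2) applied to a very low graph \(K\). Choose generators \(c_{i+1,i}\), let \(c_{ij}\) be their products, and let \(c_{ii}\) be a formal strict unit. For \(i>j\), the element \(c_{ij}\) is a nonzero multiple of the continuation element. Higher products of the \(c_{ij}\) vanish, because they have negative degree.

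Appendix \ref{noncompact} provides the same data when \(M\) is noncompact. From now on \(M\) is arbitrary.

For a generic \(R\)-brane \(\Lambda\), put
\[
Y_\Lambda(g)=LCC(\Gamma_g,\Lambda),\qquad g\in\cT.
\]
If \(g\prec g'\), then all terms of the corresponding \(c_{ij}\) have positive action. So the operations \(m_{k+1}(c,\dots,c,-)\) make \(Y_\Lambda\) a contravariant \(A_\infty\)-module over \(\cT\). The operations with further inputs make \(\Lambda\mapsto Y_\Lambda\) an \(A_\infty\)-functor, the restricted Yoneda functor.

\begin{defn}
For a \(\cT\)-module \(Y\), let
\[
G_Y=\bigoplus_{g^0\prec\cdots\prec g^k}\F_{U_{g^0}}\otimes Y(g^k)[k],\qquad F_Y=\Cone(\pi^*\pi_*G_Y\to G_Y),
\]
where \(G_Y\) has the bar differential. Write \(\Phi(\Lambda)=F_\Lambda\) for \(F_{Y_\Lambda}\).
\end{defn}

The functor \(Y\mapsto F_Y\) is exact, and \(\pi_*F_Y=0\). The unit of the tensor-hom adjunction gives a map of \(\cT\)-modules, natural in \(Y\),
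\[
\eta:Y(g)\to G_Y(U_g)\to F_Y(U_g).
\]

\subsection{The Mayer-Vietoris property}

Fix \(\Lambda\) and write \(Y=Y_\Lambda\). We first extend \(Y\) to upper semicontinuous functions \(u:M\to[-\infty,\infty)\) that equal \(-\infty\) outside a compact set. The main example is \(h|_A\), which equals a smooth function \(h\) on a compact set \(A\) and \(-\infty\) elsewhere. Let
\[
\hat Y(u)=\bigoplus_{u<g^0\prec\cdots\prec g^k}Y(g^k)[k]
\]
be the bar complex. If \(u\le u'\), then \(\hat Y(u')\subset\hat Y(u)\). We note three properties.
\begin{enumerate}
\item[(a)] \(H^*\hat Y(u)=\varinjlim_{g>u}H^*Y(g)\), because the index set is directed by (D).
\item[(b)] \(\hat Y(\inf u_\lambda)=\bigcup\hat Y(u_\lambda)\) for a downward directed family. Indeed, if \(g>\inf u_\lambda\), then one of the compact sets \(\{u_\lambda\ge g\}\) is empty.
\item[(c)] Let \(W\) be a compact neighborhood of \(p(\Lambda)\), and let \(g\) be a test function with \(g>h\) on \(W\). If the graphs along the segment from \(h\) to \(g\) miss \(\Lambda\), then \(Y(g)\to\hat Y(h|_W)\) is a quasi-isomorphism. This follows from (a) and (R2), since test functions \(C^1\)-close to \(h\) on \(W\) are cofinal.
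\end{enumerate}

\begin{lem}\label{small}
Let \(N\subset M\) be a compact set over which \(\Pi(\Lambda)\) has no double points and misses \(\Pi(\Gamma_h)\), and let \(N'\) be a neighborhood of \(N\). There is \(\hbar>0\) with the following property. If a disk counted in \(Y\) has area at most \(\hbar\), and involves only test functions with \(|dg-dh|<\hbar\) on \(N'\), then its boundary on \(\Lambda\) does not pass over \(N\).
\end{lem}

\begin{proof}
Around each point of \(\Pi(\Lambda)\) over \(N\), there is a ball of fixed radius that misses all these graphs and meets \(\Pi(\Lambda)\) in one embedded sheet. The corners of the disk lie outside the ball. If its boundary passes through the center, then the monotonicity lemma \cite[Proposition 4.7.2]{Sik} bounds its area below by a positive constant.
\end{proof}

\begin{lem}\label{MV}
For all \(u,v\), applying \(\hat Y\) to \(\max(u,v)\), \(u\), \(v\), \(\min(u,v)\) gives an exact square.
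\end{lem}

\begin{proof}
Fix a compact neighborhood \(W\) of \(p(\Lambda)\) outside which \(u=v=-\infty\). We regard smooth functions as restricted to \(W\). By (b), it suffices to treat a \(C^0\)-dense set of pairs of smooth functions. Smoothing the positive and negative parts of their difference, we may take the pair to be \((h+\alpha,h+\beta)\), where \(\alpha,\beta\ge0\) have disjoint supports and \(\Pi(\Gamma_h)\) is transverse to \(\Pi(\Lambda)\). The corners of the square are then
\[
h+\alpha+\beta,\qquad h+\alpha,\qquad h+\beta,\qquad h.
\]

Choose \(\theta:M\to[0,1]\) equal to 0 on the support of \(\alpha\) and to 1 on that of \(\beta\). For generic \(r\in(0,1)\), Lemma \ref{small} applies to \(N=\theta^{-1}(r)\cap p(\Lambda)\), with \(N'\subset W\) missing both supports. We keep only the test functions with \(|dg-dh|<\hbar\) on \(N'\); by (D), they are cofinal above every function used below. By Sard's theorem, after adding a small constant to \(h\), none of the four corners has an intersection point with \(\Lambda\) whose action lies in \(\hbar\mathbb Z\).

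Consider the quotient module \(Q(g)=Y(g)/Y(g+\hbar)\), spanned by the chords of action in \((0,\hbar]\). Its operations count disks of area at most \(\hbar\). By Lemma \ref{small}, it splits as \(Q_0\oplus Q_1\), according to whether a chord lies over \(\{\theta<r\}\) or \(\{\theta>r\}\).

We claim that adding \(\beta\) does not change \(\hat Q_0\). Let \(k_t=k+t\beta\) for \(t\in[0,1]\), where \(k\) is \(h\) or \(h+\alpha\). Over \(\{\theta\le r\}\), the function \(k_t\) is independent of \(t\). So the actions there stay at distance more than some \(\delta>0\) from \(0\) and \(\hbar\). Thus \(Q_0(g+\delta)=Q_0(g)\) for \(g\) close to \(k_t\), and \(\hat Q_0(k_t+\delta)\to\hat Q_0(k_t)\) is a quasi-isomorphism. For \(t'\) slightly larger than \(t\), we have maps
\[
\hat Q_0(k_{t'}+\delta)\to\hat Q_0(k_t+\delta)\to\hat Q_0(k_{t'})\to\hat Q_0(k_t).
\]
Both composites of two consecutive maps are quasi-isomorphisms, hence so are all three maps. Subdividing \([0,1]\) proves the claim. In the same way, adding \(\alpha\) does not change \(\hat Q_1\).

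The square is therefore exact for \(\hat Q\). The same holds with \(h\) replaced by \(h+m\hbar\), for any integer \(m\). These squares are the successive quotients of a filtration of the square for \(\hat Y\). The filtration is finite, since a graph above the front has no chords to \(\Lambda\).
\end{proof}

\subsection{Sections and microsupport}

\begin{prop}\label{sheaf}
The sheaf \(F_\Lambda\) is an \(S\)-brane on \(\Lambda\), whose microstalks are the vector spaces \(V\) of the representation. If the graph of a test function \(g\) misses \(\Lambda\), then \(\eta:Y_\Lambda(g)\to F_\Lambda(U_g)\) is a quasi-isomorphism.
\end{prop}

\begin{proof}
Write \(G=G_Y\), \(F=F_Y\) and \(D_u=\{z\le u(x)\}\). If \(g^0>u\), then \(\F_{U_{g^0}}\) is constant on \(D_u\). This gives maps \(\hat Y(u)\to G(D_u)\to F(D_u)\) compatible with \(\eta\). The stalk of \(G\) at \((x,f(x))\) is \(\hat Y(f|_{\{x\}})\). The degrees of chords from graphs to \(\Lambda\) lie in a fixed finite range, so the \(\hat Y(u)\) have uniformly bounded cohomology, and \(G\) and \(F\) are bounded.

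\emph{Step 1: closed sets.} Let \(f\le f'\) be smooth and let \(A\subset M\) be compact. We show that the square
\[
\begin{array}{ccc}
\hat Y(f'|_A)&\longrightarrow&\hat Y(f|_A)\\
\downarrow&&\downarrow\\
F(D_{f'|_A})&\longrightarrow&F(D_{f|_A})
\end{array}
\]
is exact. Let \(E(A)\) be its total complex. The fibre of the bottom row is the compactly supported cohomology of \(F\) on \(\{x\in A,\ f<z\le f'\}\). This vanishes for sheaves pulled back from \(M\), so we may replace \(F\) by \(G\).

For each \(\F_{U_g}\), and hence for \(G\), the sections over a closed vertical segment are the stalk at its top. So \(E(A)\) is acyclic when \(A\) is a point. By (b) and continuity of sheaf cohomology on compact sets, every class in \(H^*E(A)\) then vanishes near each point of \(A\). By Lemma \ref{MV}, \(E\) has Mayer-Vietoris sequences. Suppose that \(d\) is the lowest degree in which some \(H^dE(A)\) is nonzero. Then
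\[
H^dE(A\cup A')\to H^dE(A)\oplus H^dE(A')
\]
is always injective. By compactness, a locally vanishing class of degree \(d\) is zero, a contradiction.

\emph{Step 2: open sets.} Let \(W_k\) be a compact exhaustion of \(M\), and put \(f_k=(f-1/k)|_{W_k}\). Then \(F(U_f)\) is the homotopy limit of the \(F(D_{f_k})\). Step 1 gives
\begin{equation}\label{relative}
\operatorname{fib}\big(F(U_{f'})\to F(U_f)\big)\simeq\operatorname*{holim}_k\,\operatorname{fib}\big(\hat Y(f'_k)\to\hat Y(f_k)\big).
\end{equation}

Take a germ \(f\) at \(x\) whose 1-jet is not in \(\Lambda\). By general position, it extends to a function whose graph misses \(\Lambda\). Let \(f'=f+\beta\), where \(\beta\ge0\) is a \(C^1\)-small bump at \(x\). For large \(k\), property (c) shows that a single test function computes both \(\hat Y(f'_k)\) and \(\hat Y(f_k)\). So \eqref{relative} vanishes. The sets \(\{f\le z<f+\beta\}\) form a neighborhood basis of \((x,f(x))\) in \(\{z\ge f\}\). Hence the local cohomology of \(F\) with support in \(\{z\ge f\}\) vanishes at that point. By the definition of microsupport, the part of the microsupport with \(\tau>0\) lies in \(\Lambda\).

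\emph{Step 3: the other covectors.} Each \(\F_{U_g}\) is microsupported in \(\{\tau\ge0\}\), hence so are \(G\) and \(F\). Let \(z_0\) be a height above the front. Over \(\{z>z_0\}\), the microsupport of \(F\) lies in \(\{\tau=0\}\), so there \(F\) is pulled back from \(M\) \cite[Proposition 5.4.5]{KS}. For open \(O\subset M\), the condition \(\tau\ge0\) gives
\[
F(O\times(z_0,\infty))=F(O\times\R)=0.
\]
Thus \(F\) vanishes above \(z_0\). Since \(\Lambda\) is compact, near any nonzero covector with \(\tau=0\) the microsupport is contained in \(\{\tau=0\}\). By involutivity \cite[Proposition 6.5.2, Theorem 6.5.4]{KS}, the set of such covectors in the microsupport is invariant under vertical translation. It is empty above \(z_0\), so it is empty. Therefore \(F\) is microsupported in \(\Lambda\).

\emph{Step 4: conclusion.} Let \(\Gamma_g\) miss \(\Lambda\), and apply \eqref{relative} to \(f=g\) and \(f'=g+t\), with \(t\gg0\). Then \(U_{f'}\) contains the support of \(F\), so \(F(U_{f'})=F(M\times\R)=0\). For large \(k\) we have \(\hat Y(f'_k)=0\), and \(\hat Y(f_k)\simeq Y(g)\) by (c). Hence \(\eta\) is a quasi-isomorphism at \(g\).

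Finally, choose \(g\) and \(\epsilon\) so that the graphs of \(g+s\), \(0\le s\le\epsilon\), cross \(\Lambda\) once, transversally, on a given component. By (S2), the microstalk there is \(Y(g)/Y(g+\epsilon)=V\), up to shift. In particular, \(F\) is an \(S\)-brane.
\end{proof}

\section{Comparison of the two categories}\label{comparison}

In this section, we show that \(\Phi\) respects continuation, is fully faithful, and has a generating image.

\subsection{Continuation maps}

\begin{lem}\label{recognition}
Let \(\Lambda_t\), \(t\in[0,1]\), be a positive isotopy. The following holds whenever \(t-s>0\) is small enough. Let \(u:F\to F'\) be a map from an \(S\)-brane on \(\Lambda_s\) to one on \(\Lambda_t\). Suppose that \(F(U_g)\to F'(U_g)\) is an isomorphism for all test functions whose graphs miss \(\bigcup_{s\le r\le t}\Lambda_r\). Then \(u\) is the continuation map of \(F\) followed by an isomorphism.
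\end{lem}

\begin{proof}
By positivity, \(\Lambda_r\) misses \(\Lambda_t\) for \(s\le r<t\). So by (S1), \(u\) is the continuation map followed by some map \(v\) of \(S\)-branes on \(\Lambda_t\). Again by (S1), \(\Cone(v)(U_g)=0\) for all \(g\) as in the statement.

For each \(t_0\) and each component of \(\Lambda_{t_0}\), choose a short vertical family of test graphs that crosses \(\Lambda_{t_0}\) once, transversally, on that component. It does the same for all nearby \(\Lambda_r\), and its two ends miss them. By compactness of \([0,1]\), such families are available whenever \(t-s\) is small enough. By (S2), all microstalks of \(\Cone(v)\) vanish, so \(v\) is an isomorphism.
\end{proof}

\begin{cor}\label{continuation}
Up to an isomorphism of the target, \(\Phi\) sends a continuation element to the continuation map of the same isotopy. Likewise, the inclusion \(Y_{T_s\Lambda}\subset Y_{T_t\Lambda}\) induces the continuation map of vertical translation.
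\end{cor}

\begin{proof}
Subdivide the isotopy into short pieces, perturbing it in the first case so that their ends are generic. By Proposition \ref{sheaf}, the hypothesis of Lemma \ref{recognition} can be checked on the complexes \(Y(g)\). It holds by (R2) in the first case, and by (R1) in the second.
\end{proof}

The next lemma is an elementary case of the wrapping triangle for sheaves \cite{Kuo}.

\begin{lem}\label{crossing}
Let \(F\) be an \(S\)-brane on \(\Lambda\), and let \(Z\subset J^1M\) be closed. Suppose that \(T_t\Lambda\) misses \(Z\) for small \(t\ne0\), and that \(\Lambda\cap Z\) is one plain point \(q\), with sheet \(f\) and microstalk \(\mu\). Let \(\chi:M\to[0,1]\) have small support and equal 1 near \(p(q)\). For small \(\epsilon>0\), the continuation map factors as
\[
T_{-\epsilon}F\to F^\sharp\to T_\epsilon F.
\]
The second arrow is the continuation map of an isotopy missing \(Z\). The cone of the first is \(\mu\otimes\F_B\), where \(B=\{f-\epsilon\le z<f-\epsilon+2\epsilon\chi\}\).
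\end{lem}

\begin{proof}
Take a box in \(M\times\R\) in which the front is just the sheet \(f\). Choose a cutoff \(\tilde\chi(x,z)\) supported in the box and equal to \(\chi(x)\) near the sheet. Move \(F\) by the diffeomorphisms that interpolate linearly from \(z\mapsto z-\epsilon\) to \(z\mapsto z-\epsilon+2\epsilon\tilde\chi\), and then to \(z\mapsto z+\epsilon\).

The first stage is supported in the translated box, and does not change constant sheaves. By the local form in (S2), its cone is the same as for \(\mu\otimes\F_{U_f}\), namely \(\mu\otimes\F_B\). During the second stage, a fixed neighborhood of \(q\) in \(\Lambda\) stays on \(T_\epsilon\Lambda\), which misses \(Z\). The rest of \(\Lambda\) is at positive distance from \(Z\), and is displaced by \(O(\epsilon)\).
\end{proof}

\subsection{Full faithfulness}

\begin{lem}\label{triangle}
Let \(\Lambda,\Lambda'\) be \(R\)-branes with generic Lagrangian projections, meeting in a single point \(q\) that is plain on both. Let \(b=\Pi(q)\). For all small \(\epsilon>0\), there is a test function \(g\) such that:
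\begin{enumerate}
\item \(CF(\Gamma_g,\Lambda)\) and \(CF(\Gamma_g,\Lambda')\) each have exactly one intersection point with action in \([-3\epsilon,3\epsilon]\). These points \(a,a'\) are near \(b\), and have actions in \((-\epsilon/2,\epsilon/2)\).
\item For \(v\in V\) and \(\xi\in\Hom(V,V')\), the coefficient of \(a'\) in \(m_2(va,\xi b)\) is \(\pm\xi(v)\).
\end{enumerate}
\end{lem}

\begin{proof}
Let \(f,f'\) be the two sheets, in coordinates centered at \(p(q)\). Put \(h=f-\delta|x|^2\) with \(\delta>0\) small. Extend \(h\) so that \(\Gamma_h\) meets \(\Lambda\cup\Lambda'\) only at \(q\). Then (1) holds if \(\epsilon\) is small and \(g\) is close enough to \(h\).

The projections of \(\Gamma_h,\Lambda,\Lambda'\) meet pairwise transversally at \(b\). The constant triangle there has index
\[
\operatorname{ind}(f'-h)-\operatorname{ind}(f-h)-\operatorname{ind}(f'-f)=0.
\]
An element of the kernel of its linearization is a decaying holomorphic map to \(T_bT^*M\) with boundary on linear Lagrangians. It is zero by Stokes' theorem, so the constant triangle is regular. By the implicit function theorem, exactly one triangle lies near it when \(g\) is close to \(h\).

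The actions of \(a,a'\) tend to 0 as \(g\to h\). By (R1), the disks contributing to (2) then have no extra corners, and their areas tend to 0. By Gromov compactness they converge to the constant triangle. So there is exactly one, and it contributes \(\pm\xi(v)\), where the vector spaces at nearby points are identified along short paths.
\end{proof}

\begin{prop}\label{ff}
For \(\Lambda<\Lambda'\) in \(\cO\), the map \(\Phi:LCC(\Lambda,\Lambda')\to\Hom(F_\Lambda,F_{\Lambda'})\) is a quasi-isomorphism.
\end{prop}

\begin{proof}
Write \(F=F_\Lambda\), \(Y'_t=Y_{T_t\Lambda'}\) and \(F'_t=F_{T_t\Lambda'}\). The maps
\[
\Phi_t:CF^{>-t}(\Lambda,\Lambda')\to\Hom(F,F'_t)
\]
are compatible with increasing \(t\). For \(t\ll0\), the source is zero. So is the target: \(F=\pi^*L\) near the support of \(F'_t\), whence \(\Hom(F,F'_t)=\Hom(L,\pi_*F'_t)=0\). By Corollary \ref{continuation} and (S1), both sides change only at the finitely many times when \(T_t\Lambda'\) meets \(\Lambda\).

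Consider one such time. After translating \(\Lambda'\), it is \(t=0\), and we are in the situation of Lemma \ref{triangle}. It suffices to show that, for small \(\epsilon\), the induced map on cones
\begin{equation}\label{jump}
\Hom(V,V')\,b\to H^*\Hom\big(F,\Cone(F'_{-\epsilon}\to F'_\epsilon)\big)
\end{equation}
is bijective.

\emph{The dimensions agree.} By Corollary \ref{continuation}, \(F'_{-\epsilon}\to F'_\epsilon\) is the continuation map \(T_{-\epsilon}F'\to T_\epsilon F'\) of an \(S\)-brane \(F'\) on \(\Lambda'\), with microstalk \(V'\). Lowering \(F\) instead of raising \(F'\), we see that the target of \eqref{jump} is the cohomology of the cone of
\[
\Hom(T_\epsilon F,F')\to\Hom(T_{-\epsilon}F,F').
\]
By (S1) and Lemma \ref{crossing} with \(Z=\Lambda'\), this cone is a shift of \(\Hom(V\otimes\F_B,F')\). Extend the sheet \(f\) so that \(\Gamma_f\) meets \(\Lambda'\) only at \(q\). Then \(\Hom(\F_B,F')\) is the fibre of \(F'(U_{f-\epsilon+2\epsilon\chi})\to F'(U_{f-\epsilon})\), which is a shift of \(V'\) by (S2). So both sides of \eqref{jump} have total dimension \(\dim V\cdot\dim V'\).

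\emph{The map is injective.} Multiplication by \(\xi b\) is a module map \(m_\xi:Y_\Lambda\to P\), where \(P=Y'_\epsilon/Y'_{-\epsilon}\). The map \eqref{jump} sends \(\xi b\) to the induced map of sheaves. Take \(g\) from Lemma \ref{triangle}, and put \(g_-=g-\epsilon/2\) and \(g_+=g+2\epsilon\). The complex \(P(g+r)\) is the part of \(CF(\Gamma_g,\Lambda')\) with action in \((r-\epsilon,r+\epsilon]\). Hence
\[
Y_\Lambda(g_-)/Y_\Lambda(g_+)=Va,\qquad P(g_+)=0,\qquad P(g_-)=V'a'.
\]
By Lemma \ref{triangle}, \(m_\xi\) induces \(\pm\xi:Va\to V'a'\) on the cones of the structure maps for \(g_-\prec g_+\). The graphs of \(g_\pm\) miss \(\Lambda\), \(T_{-\epsilon}\Lambda'\) and \(T_\epsilon\Lambda'\). So by Proposition \ref{sheaf} and naturality of \(\eta\), the map of sheaves induces \(\pm\xi\) on the cones of restriction from \(U_{g_+}\) to \(U_{g_-}\). It is therefore nonzero when \(\xi\ne0\).
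\end{proof}

\subsection{Proof of the main theorem}

It remains to see that the image of \(\Phi\) is large enough. We begin with graphs.

\begin{lem}\label{local systems}
Let \(M\) be closed, and let \(\Gamma_f\) be generic. For every finite rank local system \(E\) on \(M\), the sheaf \(\pi^*E\otimes\F_{U_f}\) is the image of an \(R\)-brane on \(\Gamma_f\).
\end{lem}

\begin{proof}
A graph has no Reeb chords, so \(E\) itself is a representation. Its sheaf is \(F=\pi^*E'\otimes\F_{U_f}\) for some locally constant \(E'\). Choose functions \(h_x\ge f\), depending smoothly on \(x\in M\), such that \(h_x-f\) vanishes only at \(x\), with a nondegenerate minimum. Fix a small \(\epsilon>0\). For a test function \(g\) close to \(h_x-\epsilon\), the set \(\{g\le f\}\) is a small ball around \(x\), and there is just one chord from \(\Gamma_g\) to \(\Gamma_f\). Proposition \ref{sheaf} gives
\[
E_x[-n]=Y(g)\simeq F(U_g)\simeq H^*(M,\{g>f\};E')=(E'\otimes\mathrm{or}_M)_x[-n].
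\]

Let \(g\prec g'\) be two such functions. On the right, the structure map is parallel transport in a ball. On the left, it counts disks of area at most \(2\epsilon\). Apply Lemma \ref{small} to a small sphere of fixed radius around \(x\); by compactness, \(\hbar\) can be chosen independent of \(x\). For \(2\epsilon<\hbar\), the boundaries of these disks on \(\Gamma_f\) stay inside the sphere. So the left structure map is parallel transport times a scalar independent of \(E\).

By (D), any loop in \(M\) can be followed by a closed zigzag of such maps. The monodromies of \(E\) and \(E'\) thus differ by scalars independent of \(E\). That is, \(E'\cong E\otimes\sigma\) for a fixed rank one local system \(\sigma\). Now start from \(E\otimes\sigma^{-1}\) instead of \(E\).
\end{proof}

\begin{thm}\label{main}
Let \(M\) be a real analytic manifold, and let \(\f\subset J^1M\) be closed. Then \(\Phi\) induces a fully faithful functor
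\[
\cV(J^1M,\f)\to\Sh(J^1M,\f).
\]
If \(\f\) is subanalytic of dimension at most \(\dim M\), this functor is a Morita equivalence.
\end{thm}

\begin{proof}
By Corollary \ref{continuation}, the functor \(\cO\to\Sh\) inverts \(C\), so it descends to \(\cV\). By Proposition \ref{ff}, Corollary \ref{continuation} and (S3), it induces isomorphisms
\[
\varinjlim_iH^*\cO(\Lambda,\Lambda'^{(i)})\cong\varinjlim_iH^*\Hom(F_\Lambda,F_{\Lambda'^{(i)}})\cong H^*\Sh(F_\Lambda,F_{\Lambda'}).
\]
In particular, the left side inverts \(C\) as a functor of \(\Lambda\). It is a general property of localization that a colimit along morphisms of \(C\) which inverts \(C\) computes the morphisms of \(\cO[C^{-1}]\) \cite[Lemma 3.16]{GPS1}. This proves full faithfulness.

Now let \(\f\) be subanalytic of dimension at most \(n\). Let \(\cD\) be the thick subcategory generated by the image, inside the split-closed triangulated envelope of \(\Sh\). We must show that every \(S\)-brane \(F\), on a Legendrian \(\Lambda\) missing \(\f\), lies in \(\cD\).

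\emph{Unknots.} A standard unknot has a rank one representation. Indeed, its only Reeb chord has degree \(n\); this imposes no condition for \(n\ge2\), and only fixes the monodromy to be a certain sign for \(n=1\). (For \(n=0\), read ``unknot'' as ``point''.) An unknot missing \(\f\) is isotopic, in \(J^1M\setminus\f\), to a member of \(\cO\). By Proposition \ref{sheaf} and (S3), it carries an \(S\)-brane in \(\cD\) with one-dimensional microstalk. So all of its \(S\)-branes lie in \(\cD\).

\emph{A long translation is zero modulo \(\cD\).} Let \(\kappa:T_{-r}F\to T_rF\) be the continuation map, with \(r\gg0\). If \(M\) is noncompact, the two supports are disjoint, so \(\kappa=0\). If \(M\) is closed, let \(\Gamma_f\) be the graph in \(\cO\). Then \(T_{-r}F\) is supported in \(U_f\), so \(\kappa\) factors through
\[
T_rF\otimes\F_{U_f}=\pi^*L\otimes\F_{U_f}.
\]
This lies in \(\cD\) by Lemma \ref{local systems}, because \(L\) is a finite extension of shifts of finite rank local systems. These statements persist under small isotopies of \(\Lambda\).

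\emph{A long translation is invertible modulo \(\cD\).} Stratify \(\f\), and perturb \(\Lambda\) so that the sweep \(\Lambda\times[-r,r]\to J^1M\) is transverse to the strata. The sweep has dimension \(n+1\), so it meets \(\f\) in finitely many points, all on \(n\)-dimensional strata. The maps \((x,z)\mapsto(\psi(x),z+k(x))\), with \(\psi\) a diffeomorphism, act transitively on \(J^1M\) and preserve plain points. Using small such maps, we move the crossings to plain points one at a time. By raising their sheets slightly, we make the crossing times distinct from each other and from \(0,\pm r\).

Between crossings, continuation maps are invertible in \(\Sh\). Consider a crossing at time \(t\) and point \(q\), with microstalk \(\mu\). By Lemma \ref{crossing} with \(Z=\f\), the cone of \(T_{t-\epsilon}F\to T_{t+\epsilon}F\) is represented by \(\mu\otimes\F_B\). Take a small standard unknot \(S\) whose upper sheet agrees with \(T_t\Lambda\) near \(q\). By general position, we may assume \(S\cap\f=\{q\}\). Apply Lemma \ref{crossing} to the rank one sheaf on \(S\), using the same \(\chi\) and \(\epsilon\) for both Legendrians. It exhibits \(\F_B\) as the cone of a map between branes on the unknots \(T_{\pm\epsilon}S\), which miss \(\f\). Hence \(\mu\otimes\F_B\) lies in \(\cD\).

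Thus, in the Verdier quotient by \(\cD\), the maps \(T_{-r}F\to F\to T_rF\) are isomorphisms whose composite is zero. So \(F\) vanishes in the quotient. Since \(\cD\) is thick, \(F\) lies in \(\cD\).
\end{proof}

\appendix

\section{Test functions on a noncompact manifold}\label{noncompact}

In this appendix, we construct the data of Section \ref{test} for noncompact \(M\), by arranging that each disk count takes place over a closed manifold.

Exhaust \(M\) by connected compact domains \(W_k\) with smooth boundary, and choose disjoint collars \(N_k=\partial W_k\times[-l_k,0]\subset W_k\). Choose \(J\) to be translation invariant over the collars. Let \(\rho\ge0\) be a proper function that equals the collar coordinate plus a constant on each \(N_k\). Over \(N_k\), the graphs of \(-i\,d\rho\) for \(1\le i\le k\) are disjoint and translation invariant. By monotonicity \cite[Propositions 4.3.1 and 4.7.2]{Sik}, a holomorphic curve with boundary on them, or on small perturbations of them, needs a definite area for each unit of the collar that it crosses. We take \(l_k\) so large that crossing \(N_k\) requires area greater than \(k\).

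We take \(g_i\) to be \(-i\rho\) plus a constant outside a compact set, and then add a generic bounded perturbation that is small on the collars. A larger index is more negative at infinity. So for any one instance of (D), and all large \(i\), there is such a \(g_i\) that satisfies it. Treating a countable dense set of instances in turn gives (D).

For \(i>j\), the function \(g_j-g_i\) is proper and bounded below. There are therefore finitely many intersection points below each action level, and we define \(CF(\Gamma_{g_i},\Gamma_{g_j})\) as a direct product. Fix finitely many test functions, a compact family of branes, and a bound \(\ell\) on the action of outputs. By (R1), the relevant disks have bounded area, and their outputs lie in a compact set. For large \(k\), none of them crosses \(N_k\). The same holds over the double of \(W_k\), if we extend \(J\), and extend the test functions so that the differences \(g_j-g_i\) stay large on the new half. Modulo action greater than \(\ell\), all operations thus agree with those over a closed manifold. In particular, they satisfy the \(A_\infty\)-relations.

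Over a closed manifold, \(CF/CF^{>\ell}\) for the pair \((\Gamma_{g_i},\Gamma_{g_j})\) computes the cohomology of \(\{g_j-g_i\le\ell\}\), compatibly with restriction \cite{Floer,MO}. Each such sublevel set in \(M\) lies in one component of a higher one. So, for large \(\ell\), the degree 0 cocycles of \(CF/CF^{>\ell}\) that lift to all higher levels form a line. It is spanned by the truncated continuation element of any sufficiently large double. Passing to the inverse limit, the degree 0 cocycles of \(CF(\Gamma_{g_i},\Gamma_{g_j})\) form a line, and we define the \(c_{ij}\) as in Section \ref{test}.

Below any fixed action, \(c_{ij}\) is a nonzero multiple of the continuation element over a large double. The complexes \(Y_\Lambda(g)\) are finite dimensional, so a map between them involves only bounded actions. Hence (R2) holds for these maps, as it does over the double.

\end{document}
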